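\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[1]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\qed}{\hfill$\square$\medskip}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On the exact rate of enhanced dissipation for Kolmogorov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
We consider the two-dimensional Navier-Stokes equations linearized at the Kolmogorov flow $a(\sin y,0)$ with small viscosity $\nu$. After removing the neutral and unstable modes, we compute the norm of the semigroup up to a factor $1+o(1)$, uniformly in time beyond an initial layer. On the square torus the decay rate is $\frac52\sqrt{a\nu}-\frac{83}{48}\nu+O(\nu^{5/4})$. The result holds for every aspect ratio, including the long tori on which the flow is unstable. We also obtain exact asymptotics for the decaying bar states, the least damped eigenvalues, the pseudospectral bound, and the transient growth of the neutral modes.

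\section{Introduction}

At high Reynolds number a shear flow damps its perturbations long before viscosity alone could do so. The time scale of this enhanced dissipation is known for many flows, but the decay rate is usually known only up to an unspecified factor. We study this question for the vorticity equation
\[
\partial_t\Omega+U\cdot\nabla\Omega=\nu\Delta\Omega+{\rm rot}\,F,\qquad \Omega={\rm rot}\,U,\qquad {\rm div}\,U=0,
\]
on the torus $(\R/\frac{2\pi}{\delta}\Z)\times(\R/2\pi\Z)$, $\delta>0$. The Kolmogorov flow $U=a(\sin y,0)$, $a>0$, is a steady solution for $F=\nu U$. The bar state $ae^{-\nu t}(\sin y,0)$ is a solution for $F=0$. We measure time in units of $\nu^{-1}$ and put $\alpha=a/\nu$. The linearization at the Kolmogorov flow is then
\begin{equation}\label{L}
\partial_t\omega=L_\alpha\omega,\qquad L_\alpha=\Delta-\alpha\sin y\,\partial_x(I+\Delta^{-1}),
\end{equation}
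which we consider on the $L^2$ functions with zero average in $x$. For the bar state the equation is $\partial_t\omega=L_{\alpha e^{-t}}\omega$, and we write its solution as $S_\alpha(t)\omega(0)$.

Let $L_{\alpha,l}$ be the restriction of $L_\alpha$ to the Fourier mode $e^{ilx}$, $l\in\delta\Z\setminus\{0\}$. We remove the modes that are not subject to enhanced dissipation by a projection $\Q=\oplus_l\Q_l$.
\begin{itemize}
\item If $|l|>1$, then $\Q_l=I$.
\item If $|l|=1$, then $\Q_l$ subtracts the average in $y$.
\item If $|l|<1$, the flow is unstable for large $\alpha$ \cite{MS}. We shall see that $L_{\alpha,l}$ then has exactly one eigenvalue with nonnegative real part, and that it is simple. We let $I-\Q_l$ be its Riesz projection.
\end{itemize}
In each case $\Q e^{tL_\alpha}=e^{t\Q L_\alpha}\Q$, where $\Q L_\alpha$ acts in ${\rm Ran}\,\Q$. The spectral gap is $\Sigma(\alpha)=-\sup\Re\sigma(\Q L_\alpha)$.

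Beck and Wayne \cite{BW} proved enhanced dissipation for the equation without $\Delta^{-1}$ and conjectured it for the full equation. Lin and Xu \cite{LX} obtained a qualitative version. The bound
\begin{equation}\label{known}
\|\Q e^{tL_\alpha}\|\le Ce^{-c\sqrt\alpha\,t}
\end{equation}
was proved for $\delta=1$ by Ibrahim, Maekawa and Masmoudi \cite{IMM} through resolvent estimates. Bounds of this type, covering $\delta\ge1$ and the bar states, are also due to Wei, Zhang and Zhao \cite{WZZ}, Li, Wei and Zhang \cite{LWZ}, and Wei and Zhang \cite{WZ}. Beekie, Chen and Jia \cite{BCJ} treated more general periodic shear flows without inviscid eigenvalues, and Chen, Jia, Wei and Zhang \cite{CJWZ} proved nonlinear stability with threshold $\nu^{1/3}$ for $\delta>1$. In these works $c$ is some small constant, and unstable flows are excluded.

Our aim is to replace \eqref{known} by an asymptotic equality, for every $\delta$. Define the decreasing function
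\begin{equation}\label{N}
\cN(\tau)=\exp\Big(-\frac54\,{\rm arcosh}\,\frac{\cosh2\tau+\cos2\tau}{2}\Big),\qquad \tau\ge0 .
\end{equation}
It satisfies $\cN(0)=1$ and $\cN(\tau)\sim2^{5/4}e^{-5\tau/2}$ as $\tau\to\infty$. All norms below are $L^2$ norms or the associated operator norms.

\begin{thm}\label{thm.main}
Let $\delta>0$ and $\tau_0>0$. As $\alpha\to\infty$,
\begin{align}
\Sigma(\alpha)&=\frac52\sqrt{\alpha\delta}-\frac53\delta^2-\frac1{16}+O(\alpha^{-1/4}),\label{gap}\\
\|\Q e^{tL_\alpha}\|&=(1+o(1))\,\cN\big(\tfrac25\Sigma(\alpha)t\big)\qquad\text{uniformly for }t\ge\tau_0\alpha^{-1/2}.\label{norm}
\end{align}
Moreover, $e^{-\Sigma(\alpha)t}\le\|\Q e^{tL_\alpha}\|\le C_\delta\, e^{-\Sigma(\alpha)t}$ for all $t\ge0$ and all large $\alpha$.
\end{thm}

So for $\delta=1$, estimate \eqref{known} holds for all large $\alpha$ if and only if $c<\frac52$. For $\delta<1$, even \eqref{known} appears to be new. For the bar states we have a formula that is valid as long as the instantaneous Reynolds number is large.

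\begin{thm}\label{thm.bar}
Let $\delta\ge1$ and $\tau_0>0$. As $\alpha e^{-t}\to\infty$, uniformly for $t\ge\tau_0\alpha^{-1/2}$,
\[
\|\Q S_\alpha(t)\|=(1+o(1))\,\cN\big(2\sqrt{\alpha\delta}\,(1-e^{-t/2})\big)\,e^{(\frac53\delta^2+\frac1{16})t}.
\]
\end{thm}

Both theorems come from a limit operator. For $\kappa\in[0,\infty]$ let $H_\kappa$ be the closure in $L^2(\R)$ of
\begin{equation}\label{H}
H_\kappa=\xi^2+i\Big(\frac12\partial_\xi^2-\frac1{\xi^2+\kappa^2}\Big)\qquad\text{on}\qquad
\mathcal D_\kappa=\begin{cases}C_c^\infty(\R\setminus\{0\}),&\kappa=0,\\ C_c^\infty(\R),&\kappa>0,\end{cases}
\end{equation}
and let $\bar H_\kappa$ have the complex conjugate coefficients. By conjugation it is enough to consider $l>0$. The next theorem covers the whole range of wave numbers, since any sequence $(\alpha,l)$ with $\alpha\to\infty$ has a subsequence that satisfies its hypothesis.

\begin{thm}\label{thm.res}
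Let $\alpha\to\infty$ and $l=l(\alpha)\in\delta\mathbb N$. Put $\beta=\alpha l$ and assume that $l\beta^{-1/4}\to\kappa\in[0,\infty]$. Let $\cH=(H_\kappa+i\sqrt\beta)\oplus(\bar H_\kappa-i\sqrt\beta)$.

\noindent{\rm(i)} $\|\Q_le^{\tau(L_{\alpha,l}+l^2)/\sqrt\beta}\|\to\|e^{-\tau H_\kappa}\|$ locally uniformly in $\tau>0$.

\noindent{\rm(ii)} Fix $R,\epsilon>0$ and write $\zeta=-l^2-\sqrt\beta\,z$. Uniformly for $\Re z\le R$ and ${\rm dist}(z,\sigma(\cH))\ge\epsilon$, the point $\zeta$ eventually lies in the resolvent set of $\Q_lL_{\alpha,l}$, and
\begin{equation}\label{res}
\sqrt\beta\,\|(\zeta-\Q_lL_{\alpha,l})^{-1}\Q_l\|=\|(\cH-z)^{-1}\|+o(1).
\end{equation}
Near each point of $\sigma(\cH)$ with $\Re z\le R$, the total algebraic multiplicities of the two spectra agree.
\end{thm}

Suppose that $l\ll\alpha^{1/3}$, that is, $\kappa=0$. By Proposition \ref{prop.model}, the least damped eigenvalues then come in pairs located at
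\begin{equation}\label{ladder}
\mp i\beta-(1\mp i)\big(2j+\tfrac52\big)\sqrt\beta+o(\sqrt\beta),\qquad j=0,1,2,\dots
\end{equation}
The pseudospectral estimate $O(\beta^{-1/2})$ of \cite{IMM} becomes
\[
\sup_{\lambda\in\R}\|(i\lambda-\Q_lL_{\alpha,l})^{-1}\Q_l\|=(1+o(1))\,\beta^{-1/2}\sup_{s\in\R}\|(H_0+is)^{-1}\| .
\]
If instead $l\gg\alpha^{1/3}$, the gap of the mode $l$ is $l^2+(\frac12+o(1))\sqrt\beta$.

It remains to describe the neutral modes on the square torus. Their amplification was bounded by $C\alpha^{1/3}\log\alpha$ in \cite{IMM} and by $C\alpha^{1/6}$ in \cite{LWZ}. We show that the second exponent is optimal and find the constant.

\begin{thm}\label{thm.ker}
Let $\delta=1$. As $\alpha\to\infty$, uniformly for $t\ge0$,
\[
\|(I-\Q)e^{tL_\alpha}\|=\alpha^{1/6}e^{-t}\bigg[\Big(2\int_0^{\alpha^{2/3}t}e^{-2\xi^3/3}\dd\xi\Big)^{1/2}+o(1)\bigg].
\]
Consequently $\sup_{t\ge0}\|e^{tL_\alpha}\|\sim12^{1/6}\,\Gamma(\frac43)^{1/2}\alpha^{1/6}$.
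\end{thm}

\begin{rem}{\rm
Without the nonlocal term the limit operator is the complex harmonic oscillator $H_\infty$, whose gap is $\frac12$. The eigenvalue asymptotics for such passive scalars are proved by Albritton and Beekie \cite{AB}, and the norm of $e^{-\tau H_\infty}$ was computed by Viola \cite{V}. Thus the nonlocal term multiplies the rate by five, and it raises the limiting norm to the fifth power. The potential $\xi^{-2}$ reflects the vorticity depletion of Bouchet and Morita \cite{BM}; a counterpart in physical space appears in \cite{BCJ}. The numbers in \eqref{ladder} are familiar from the formal theory of the center modes of plane Poiseuille flow, which goes back to Pekeris \cite{P}. The behavior of the integral in Theorem \ref{thm.ker} for small $\alpha^{2/3}t$ matches the inviscid law $\sqrt{2\alpha t}$ of Yang, Wu and Zhai \cite{YWZ}.
}\end{rem}

\begin{rem}{\rm
The terms $o(1)$ in Theorems \ref{thm.main}--\ref{thm.res} come from compactness, and we give no rate for them. When $\beta-|\Im\zeta|\gg\sqrt\beta$, formula \eqref{res} says only that the resolvent is $o(\beta^{-1/2})$. In that region the estimate of \cite{IMM} is more precise, and we do not determine its constant.
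}\end{rem}

The proofs use the tridiagonal form of \eqref{L} from \cite{MS}. The Lyapunov functional in Lemma \ref{lem.smooth} is essentially that of Wei and Zhang \cite{WZ}. Here it serves as a source of compactness, which turns weak convergence to the limit problem into convergence in operator norm. It can also be used when $|l|<1$, although the natural energy is then indefinite.

Section \ref{sec.model} solves the limit problem. Section \ref{sec.Kol} treats the steady flow and proves Theorems \ref{thm.res}, \ref{thm.main} and \ref{thm.ker}, in this order. Section \ref{sec.bar} treats the bar states. Constants $C,c>0$ may depend on $\delta$, and also on $l$ in statements where $l$ is fixed.

\section{The limit operator}\label{sec.model}

\begin{prop}\label{prop.model}
{\rm(i)} For every $\kappa\in[0,\infty]$ the operator $H_\kappa$ is m-accretive, and $e^{-\tau H_\kappa}$ is compact for $\tau>0$.

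\noindent{\rm(ii)} $\|e^{-\tau H_0}\|=\cN(\tau)$. The spectrum of $H_0$ consists of the numbers $(1-i)(2j+\frac52)$, $j\ge0$, and each is algebraically simple on each half-line.

\noindent{\rm(iii)} $\|e^{-\tau H_\infty}\|=\cN(\tau)^{1/5}$. The spectrum of $H_\infty$ consists of the algebraically simple eigenvalues $(1-i)(j+\frac12)$, $j\ge0$.
\end{prop}

\noindent{\it Proof.} We split $H_0$ into the two half-lines, where we put $k=2$, and $H_\infty$ into the even and odd functions, where we put $k=0$ and $k=1$. Each piece is an accretive operator $H=\xi^2+\frac i2(\partial_\xi^2-k(k-1)\xi^{-2})$. Let $\mu=k+\frac12$.

For $\Re\gamma>0$ the functions $g_{j,\gamma}=\xi^{k+2j}e^{-\gamma\xi^2/2}$ belong to $D(H)$. Indeed, when $k=2$, a cutoff at $|\xi|\sim\epsilon$ costs $O(\epsilon^{1/2})$ in the graph norm. We have
\begin{equation}\label{Hg}
Hg_{j,\gamma}=\big(1+\tfrac i2\gamma^2\big)g_{j+1,\gamma}-i(\mu+2j)\gamma\,g_{j,\gamma}+c_jg_{j-1,\gamma},\qquad c_0=0.
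\end{equation}
The family $\{g_{0,\gamma}\}_\gamma$ is total, by uniqueness for the Laplace transform. By analyticity in $\gamma$, so is $\{g_{j,\gamma}\}_j$ for each fixed $\gamma$.

\smallskip
\noindent Step 1: {\it The semigroup.}
Let $\dot p=2q$ and $\dot q=-ip$. The Hermitian form $Q(p,q)=\Re(p\bar q)$ satisfies $\dot Q=2|q|^2$, so it stays positive if it is initially positive. In that case \eqref{Hg} shows that $f=q^{-\mu}g_{0,p/q}$ solves $\partial_\tau f=-Hf$, and
\begin{equation}\label{fQ}
\|f\|^2=C_k\,Q(p,q)^{-\mu}.
\end{equation}
Since $H$ is accretive, these solutions define a contraction semigroup. The span of the $g_{0,\gamma}$ is dense and invariant, so it is a core for the generator. Hence $H$ is an accretive extension of an m-accretive operator, and the two coincide.

\smallskip
\noindent Step 2: {\it The norm.}
Fix $\tau>0$ and let $G$ be the matrix that maps $(p,q)(0)$ to $(p,q)(\tau)$. The form $Q\circ G-Q$ is positive definite, and $\det G=1$. So there are a basis $v_\pm$ of $\C^2$ and $\Lambda>1$ with
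\[
Q(z_+v_++z_-v_-)=|z_+|^2-|z_-|^2,\qquad Q\circ G\,(z_+v_++z_-v_-)=\Lambda|z_+|^2-\Lambda^{-1}|z_-|^2 .
\]
The diagonal entries of $G$ equal $\cosh((1-i)\tau)$. The other two are $2s$ and $-is$, with $s=\sinh((1-i)\tau)/(1-i)$. With $\varsigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ this gives
\[
\Lambda+\Lambda^{-1}={\rm tr}(\varsigma G^*\varsigma G)=2|\cosh((1-i)\tau)|^2=\cosh2\tau+\cos2\tau .
\]
For $|z|<1$ let $f_z=\sum_jz^jf^{(j)}$ be the function $f$ associated with $(p,q)=v_++zv_-$. Every $g_{0,\gamma}$ is a multiple of some $f_z$. By \eqref{fQ},
\[
\|f_z\|^2=C_k(1-|z|^2)^{-\mu},\qquad\|e^{-\tau H}f_z\|^2=C_k\Lambda^{-\mu}(1-\Lambda^{-2}|z|^2)^{-\mu}.
\]
Compare the coefficients of $z^j\bar z^{j'}$. The $f^{(j)}$ form an orthogonal basis, their images are orthogonal, and the singular values of $e^{-\tau H}$ are $\Lambda^{-\mu/2-j}$. This proves compactness and both formulas for the norm. For $0<\kappa<\infty$, $H_\kappa-H_\infty$ is bounded and skew-adjoint, so (i) follows from Duhamel's formula.

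\smallskip
\noindent Step 3: {\it The spectrum.}
For $\gamma=1+i$ the action \eqref{Hg} is triangular, with diagonal entries $(1-i)(\mu+2j)$. This yields a total family of eigenvectors with distinct eigenvalues. The resolvent is compact, so each Riesz projection has finite rank, and its range is spanned by the images of these eigenvectors. Hence there is no further spectrum and the eigenvalues are simple.
\qed

We record some consequences; see \cite{EN} for the general facts on compact semigroups. First, $\|(H_\kappa+1+is)^{-1}\|\to0$ as $|s|\to\infty$. By a Neumann series, each half-plane $\Re z\le R$ contains only finitely many eigenvalues, and the resolvent is bounded there away from them. Second, $H_\kappa$ and its semigroup are symmetric for the bilinear form $\int fg$. Finally, put
\[
\psi=C_0\,\xi^2e^{-(1+i)\xi^2/2}\,1_{\xi>0},\qquad\text{with $C_0$ chosen so that }\int\psi^2=1 .
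\]
Then $\|\psi\|^2=2^{5/4}$. In $L^2(\R)^2$ consider the mutually orthogonal vectors
\[
\psi^1=(\psi,0),\qquad\psi^2=(\psi(-\cdot),0),\qquad\psi^3=(0,\bar\psi),\qquad\psi^4=(0,\bar\psi(-\cdot)).
\]
The Riesz projection of $H_0\oplus\bar H_0$ for the eigenvalues with real part $\frac52$ is $\Pi_0F=\sum_j(\int F\cdot\psi^j)\psi^j$. The other eigenvalues have real part at least $\frac92$, so
\begin{equation}\label{rest}
\|e^{-\tau(H_0\oplus\bar H_0)}(I-\Pi_0)\|\le Ce^{-4\tau}.
\end{equation}

\section{Application to the Kolmogorov flow}\label{sec.Kol}

Let $l\in\delta\mathbb N$, $\beta=\alpha l$ and $h=\beta^{-1/4}$. We translate $y$ by $\pi/2$ and expand in Fourier series in $y$. Then $L_{\alpha,l}=-l^2-M$ on $\ell^2(\Z)$, where
\[
M=N^2+i\beta J,\qquad(Nv)_n=nv_n,\qquad(Jv)_n=\tfrac12(b_{n+1}v_{n+1}+b_{n-1}v_{n-1}),\qquad b_n=1-\frac1{n^2+l^2}.
\]
The operator $M$ preserves parity in $n$. Put $(Kv)_n=\frac i2(b_{n+1}v_{n+1}-b_{n-1}v_{n-1})$. A direct computation, valid for any real sequence $b$, gives
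\begin{equation}\label{alg}
[N,J]=iK,\qquad[N,K]=-iJ,\qquad[J,K]=-iD,\qquad I-J^2=K^2+V .
\end{equation}
Here $D$ and $V$ are diagonal, with $D_n=\frac12b_n(b_{n+1}-b_{n-1})$ and $V_n=1-\frac12b_n(b_{n+1}+b_{n-1})$. We use the forms
\[
\langle u,v\rangle_b=\sum b_nu_n\bar v_n,\qquad(u,v)_b=\sum b_nu_nv_n,\qquad\cP(v)=\langle(I-J^2)v,v\rangle_b .
\]
The operators $N,J,K$ are symmetric for the first form, and $M$ is symmetric for the second. When $l=1$ we have $b_0=0$. The coordinate $n=0$, which $\Q_1$ deletes, then has no influence on the others, and we ignore it until the proof of Theorem \ref{thm.ker}.

We shall need explicit solutions of $Jr=r$. Let $\rho_n=n^2+l^2-1$. Then $b_n(n^2+l^2)=\rho_n$ and $\rho_{n+1}+\rho_{n-1}=2(n^2+l^2)$. For $l\ne1$ and $r_n=(n^2+l^2)s_n$, it follows that
\begin{equation}\label{zero}
s_{m+1}-s_m=\frac{c'}{\rho_m\rho_{m+1}}\ \ (m=n-1,n)\quad\Longrightarrow\quad(Jr)_n=r_n,\qquad-i(Kr)_n=2ns_n+\frac{c'}{\rho_n}.
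\end{equation}

\subsection{Smoothing estimate}

We begin with $l<1$. Here $b_0<0$, so $\langle\cdot,\cdot\rangle_b$ is indefinite on even sequences.

\begin{lem}\label{lem.long}
Fix $0<l<1$ and restrict all operators to $\ell^2_{\rm even}$.

\noindent{\rm(i)} There are $c_*>0$ and a rapidly decreasing $\chi\ne0$ with $J\chi=ic_*\chi$. Let $Z$ be the orthogonal complement of $\{\chi,\bar\chi\}$ for $\langle\cdot,\cdot\rangle_b$. Then $\ell^2_{\rm even}=\C\chi\oplus\C\bar\chi\oplus Z$, and
\[
\|v\|^2\le C\langle v,v\rangle_b,\qquad|v_0|^2\le C\cP(v)\qquad\text{for }v\in Z.
\]
{\rm(ii)} Let $\Pi_\chi$ and $\Pi_Z$ be the projections of this decomposition, and let $M_Z=\Pi_ZM|_Z$. For large $\beta$, $M$ has a simple eigenvalue $-c_*\beta+O(1)$. Its Riesz projection $I-\Q_l$ equals $\Pi_\chi+O(\beta^{-1})$, and
\begin{equation}\label{red}
\|\Q_le^{-tM}-e^{-tM_Z}\Pi_Z\|\le C\big(e^{-c_*\beta t}+(\beta^{-1}+t)e^{Ct}\big).
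\end{equation}
\end{lem}

\noindent{\it Proof.} Let $e_n$ be the unit vectors and $J_+$ the compression of $J$ to $n\ge1$. It is a self-adjoint contraction for $\sum_{n\ge1}b_nu_n\bar v_n$, and the spectral measure $\varpi$ of $e_1$ is even. For $z\notin[-1,1]$, elimination of the coordinates $n\ge1$ shows that $J-z$ is invertible unless
\begin{equation}\label{schur}
\frac{|b_0|}2\int\frac{\dd\varpi(s)}{s^2-z^2}=1 ,
\end{equation}
in which case $z$ is an eigenvalue. There is no solution with $z$ real and $|z|>1$.

Any solution of $J_+g=e_1$ has $|b_{2j}g_{2j}|=2$ for all $j\ge1$. Thus $e_1\notin{\rm Ran}\,J_+$, and $\int s^{-2}\dd\varpi=\infty$. So \eqref{schur} has a solution $z=ic_*$ with $c_*>0$. The eigenvector is given by $\chi_0=1$ and $(\chi_n)_{n\ge1}=\frac12|b_0|(J_+-ic_*)^{-1}e_1$. It decreases rapidly because all iterated commutators of $N$ with $J_+$ are bounded.

The eigenvalues $\pm ic_*$ are not real, so $\langle\chi,\chi\rangle_b=\langle\bar\chi,\bar\chi\rangle_b=0$. The form is positive definite on $\{v_0=0\}$, which contains $\chi-\bar\chi$. Hence it has signature $(1,1)$ on ${\rm span}\{\chi,\bar\chi\}$, and this gives the direct sum. Choose $u$ in this span with $\langle u,u\rangle_b=-1$; then $u_0\ne0$. For $v\in Z$ and $\vartheta=v_0/u_0$,
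\[
\langle v,v\rangle_b=|\vartheta|^2+\langle v-\vartheta u,v-\vartheta u\rangle_b\ge c\|v\|^2 .
\]
So $J|_Z$ is self-adjoint with spectrum in $[-1,1]$, and $\cP\ge0$ on $Z$.

Let $g_n=(n^2+l^2)\sum_{m\ge|n|}(\rho_m\rho_{m+1})^{-1}$, which is $O(|n|^{-1})$. By \eqref{zero} and a direct computation at $n=0$, we have $(I-J)g=e_0/\rho_0$. For $\tilde g_n=(-1)^ng_n$ we get $(I+J)\tilde g=e_0/\rho_0$. Therefore $(I-J^2)(g+\tilde g)=2e_0/\rho_0$, and for $v\in Z$,
\[
b_0v_0=\tfrac12\rho_0\big\langle(I-J^2)v,\Pi_Z(g+\tilde g)\big\rangle_b .
\]
The Cauchy-Schwarz inequality for $\cP$ on $Z$ completes (i).

For (ii), write $M=M^0+B$ with $M^0=(-c_*\beta)\oplus(c_*\beta)\oplus M_Z$. The operator $B=N^2-\Pi_ZN^2\Pi_Z$ is bounded and independent of $\beta$, and $M_Z$ is m-accretive for $\langle\cdot,\cdot\rangle_b$. On the circle $|\zeta+c_*\beta|=c_*\beta/2$ the resolvent of $M^0$ is $O(\beta^{-1})$. A Neumann series gives the claims on the eigenvalue and its projection.

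If $\omega(t)\in{\rm Ran}\,\Q_l$ solves $\dot\omega=-M\omega$, then $\|\Pi_\chi\omega\|\le C\beta^{-1}\|\omega\|$. So $\omega'=(I-\Pi_\chi)\omega$ satisfies $\dot\omega'=-M^0\omega'+O(\|\omega'\|)$. Since $e^{-tM^0}(I-\Pi_\chi)$ is uniformly bounded, Duhamel's formula and Gronwall's lemma give \eqref{red}.
\qed

In the rest of this subsection we distinguish three cases.

\smallskip
\noindent{\bf Case 1:} $l>1$.

\noindent{\bf Case 2:} $l=1$, or $l<1$ and $v$ is odd. We set $b_0=0$ and $v_0=0$, which does not change the evolution of the other coordinates.

\noindent{\bf Case 3:} $l<1$ and $v\in Z$.

\smallskip
In each case $\|v\|_b^2:=\langle v,v\rangle_b$ is comparable to $\|v\|^2$, uniformly in $l\in\delta\mathbb N$.

\begin{lem}\label{lem.coer}
In all three cases,
\begin{align}
\|Kv\|^2+\sum\frac{|v_n|^2}{n^2+l^2}+\sum|v_{n+2}-v_n|^2&\le C\cP(v),\label{c1}\\
\cP(v)&\le C\langle(K^2+DN)v,v\rangle_b,\label{c2}\\
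\sum_{n\ne0}|(KNv)_n|^2&\le C\cP(Nv).\label{c3}
\end{align}
\end{lem}

\noindent{\it Proof.} By \eqref{alg}, $\cP(v)=\langle Kv,Kv\rangle_b+\sum V_nb_n|v_n|^2$. Here $V_n$ is comparable to $(n^2+l^2)^{-1}$ for $n\ne0$, and also for $n=0$ in Case 1. In Case 2, $(Kv)_0$ is controlled by $v_{\pm1}$. In Case 3, $(Kv)_0=0$, and the only negative term $V_0b_0|v_0|^2$ is controlled by Lemma \ref{lem.long}. This bounds the first two terms in \eqref{c1}. The third is then bounded because $1-b_n=O((n^2+l^2)^{-1})$.

Next, $nD_n\ge0$ for all $n$, and $nD_n\ge c(n^2+l^2)^{-1}$ for $|n|\ge l$. This proves \eqref{c2} in Cases 2 and 3. For Case 1 we use the inequality
\begin{equation}\label{shift}
\sum_{|n|<R}|u_n|^2\le2\sum_{R\le n\le5R}|u_n|^2+CR^2\sum|u_{n+2}-u_n|^2,\qquad R\ge1,
\end{equation}
which follows by comparing $u_n$ with $u_{n+2\lceil R\rceil}$. We apply it with $R=l$ and $u_n=b_nv_n$, for which $|u_{n+1}-u_{n-1}|=2|(Kv)_n|$.

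Finally, \eqref{c3} follows from \eqref{c1} applied to $Nv$. In Case 3 the sequence $Nv$ is odd and neither side involves $b_0$, so Case 2 applies.
\qed

\begin{lem}\label{lem.smooth}
Let $h\le1$ and let $m:[0,1]\to[\frac12,1]$ be smooth. Suppose that $\partial_\tau v=-(h^2N^2+imh^{-2}J)v$ in Cases 1 and 2, or $\partial_\tau v=-h^2M_Zv$ in Case 3. Then $\|v\|_b$ is nonincreasing, and
\[
\tau h^2\|Nv\|^2+\tau^3h^{-2}\sum|v_{n+2}-v_n|^2\le C\|v(0)\|^2,\qquad0\le\tau\le1 .
\]
In Case 1 we also have $\|v(1)\|_b\le e^{-c}\|v(0)\|_b$.
\end{lem}

\noindent{\it Proof.} By density we may assume that $v(0)$ decreases rapidly. Put
\[
E_0=\|v\|_b^2,\qquad E_1=h^2\|Nv\|_b^2,\qquad E_2=\Re\langle Kv,Nv\rangle_b,\qquad E_3=h^{-2}\cP(v),
\]
and $G_1=h^4\|N^2v\|_b^2$, $G_3=\cP(Nv)$. By \eqref{c1}, $|E_2|\le C\sqrt{E_1E_3}$. In Cases 1 and 2, \eqref{alg} gives
\begin{align*}
\dot E_0&=-2E_1,\qquad\dot E_1=-2G_1+2mE_2,\\
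\dot E_2&=mh^{-2}\langle(K^2+DN)v,v\rangle_b-2\Re\langle(KN-\tfrac i2J)v,h^2N^2v\rangle_b\ \ge\ cE_3-C\sqrt{G_1(G_3+E_0)},\\
\dot E_3&=-2G_3+\langle[N,[N,J^2]]v,v\rangle_b\ \le\ -2G_3+CE_0 .
\end{align*}
We used \eqref{c2}, \eqref{c3} and $[N,[N,J^2]]=2J^2-2K^2$.

In Case 3 the equation has $m=1$ and the extra term $h^2(I-\Pi_Z)N^2v$. This term is orthogonal to $Z$, so it does not contribute to $\dot E_0$ or $\dot E_3$. Its norm in $D(N^2)$ is $O(h^2\|v\|)$, so it contributes $O(h^2E_0)$ to $\dot E_1$ and $\dot E_2$.

For a small fixed $\epsilon>0$ let
\[
\Phi=E_0+\epsilon^3\tau E_1-\epsilon^5\tau^2E_2+\epsilon^6\tau^3E_3\ \ge\ E_0+\tfrac12\big(\epsilon^3\tau E_1+\epsilon^6\tau^3E_3\big).
\]
The cross terms in $\dot\Phi$ satisfy
\[
C\epsilon^3\tau\sqrt{E_1E_3}\le\tfrac12E_1+C'\epsilon^6\tau^2E_3,\qquad
C\epsilon^5\tau^2\sqrt{G_1(G_3+E_0)}\le\epsilon^3\tau G_1+C'\epsilon^7\tau^3(G_3+E_0).
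\]
Hence $\dot\Phi\le-E_1-c\epsilon^5\tau^2E_3+C\epsilon^6\tau^3E_0$, with an extra $Ch^2E_0$ in Case 3. So $\Phi\le CE_0(0)$, and \eqref{c1} gives the smoothing estimate.

In Case 1, \eqref{shift} with $R=1/h$ yields $E_0\le C(E_1+E_3)$. For small $\epsilon$ we get $\dot\Phi\le-c\epsilon^5\tau^2E_0$, and so $(1+c')E_0(1)\le E_0(0)$.
\qed

Let $S_{\alpha,l}$ be the restriction of $S_\alpha$ to the mode $l$. Iterating the last estimate recovers the known bounds
\begin{equation}\label{rough}
\|e^{tL_{\alpha,l}}\|\le Ce^{-c\sqrt{\alpha l}\,t},\qquad\|S_{\alpha,l}(t)\|\le Ce^{-c\sqrt{\alpha l}\,(1-e^{-t/2})}\qquad(l>1),
\end{equation}
the first for large $\alpha$ and the second for large $\alpha e^{-t}$.

\subsection{Convergence to the limit problem}

Define an isometry $\cI:\ell^2(\Z)\to L^2(\R)^2$ by
\[
(\cI v)(\xi)=\frac1{2\sqrt h}\,\big(v_{2k}+v_{2k+1},\ v_{2k}-v_{2k+1}\big),\qquad2kh\le\xi<2(k+1)h .
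\]
Let $f_\pm\in C_c^\infty$ and $u_n=\sqrt h\,(f_+(hn)+(-1)^nf_-(hn))$. Then $\cI u\to(f_+,f_-)$ as $h\to0$. The two components describe the vorticity near the two critical points of the flow. Note that $\cI\cI^*\to I$ strongly, and that $\cI v\rightharpoonup0$ for each fixed $v$.

Take $m\equiv1$, or, if $l\ge1$, $m(\tau)=e^{-h^2\tau}$. Let $U_h(\tau)$ be the solution operator of
\[
\partial_\tau\omega=-(h^2N^2+imh^{-2}J)\omega
\]
composed with $\Q_l$, and let $\theta(\tau)=h^{-2}\int_0^\tau m$. By Lemmas \ref{lem.long} and \ref{lem.smooth}, $\|U_h(\tau)\|\le Ce^{Ch^2\tau}$.

\begin{prop}\label{prop.conv}
Let $h\to0$ and $hl\to\kappa$. Then, locally uniformly in $\tau>0$,
\[
\big\|\cI U_h(\tau)\cI^*-\big(e^{-i\theta(\tau)}e^{-\tau H_\kappa}\oplus e^{i\theta(\tau)}e^{-\tau\bar H_\kappa}\big)\big\|\to0 .
\]
\end{prop}

\noindent{\it Proof.} It suffices to show that the difference tends to zero along a subsequence when it is evaluated at times $\tau_h\to\tau>0$ on unit vectors $F^h$. We may assume that $F^h\rightharpoonup F$, and that either $l$ is constant or $l>1$ throughout. Put
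\[
\omega(s)=U_h(s)\cI^*F^h,\qquad W^h(s)=(e^{i\theta(s)}\oplus e^{-i\theta(s)})\,\cI\omega(s).
\]
Up to $o(1)$, the range of $I-\Q_l$ lies in a fixed space of dimension at most one. Hence $W^h(0)\rightharpoonup F$.

\smallskip
\noindent Step 1: {\it The weak limit.}
Let $f\in\mathcal D_\kappa$ and $u_n=\sqrt hf(hn)$. With $\xi=hn$ we have $h^{-2}(1-b_n)=(\xi^2+h^2l^2)^{-1}$. So Taylor's formula gives
\[
\big(h^2N^2+imh^{-2}(J-I)\big)u=\big(\sqrt h\,(H_\kappa f)(hn)\big)_n+o(1)\qquad\text{in }\ell^2 .
\]
Also $b_n\to1$ uniformly on the support of $u$. Differentiating $e^{i\theta}(\omega,u)_b$ and using the symmetry of $N^2$ and $J$, we obtain, locally uniformly in $s$,
\[
\int W^h_+(s)f=\int F_+f-\int_0^s\!\!\int W^h_+(s')\,H_\kappa f\dd s'+o(1).
\]
By the Arzel\`a-Ascoli theorem, a subsequence of $W^h_+$ converges weakly, locally uniformly in $s$, to some $W_+$. The limit satisfies the same identity without error, for all $f\in D(H_\kappa)$. Therefore $\int W_+(s)\,e^{-(\tau-s)H_\kappa}f$ is constant in $s$. By symmetry of the semigroup, $W_+(\tau)=e^{-\tau H_\kappa}F_+$. Multiplication by $(-1)^n$ changes $J$ into $-J$, and the same argument gives $W_-(\tau)=e^{-\tau\bar H_\kappa}F_-$.

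\smallskip
\noindent Step 2: {\it Compactness.}
Apply Lemma \ref{lem.smooth} on a time interval ending at $\tau_h$. If $l<1$, first split the data by parity and use \eqref{red} for the even part. We find $\omega(\tau_h)=v+o(1)$, where
\[
\|v\|^2+h^2\|Nv\|^2+h^{-2}\sum|v_{n+2}-v_n|^2\le C_\tau .
\]
Hence $\|\xi\,\cI v\|\le C_\tau$ and $\|\cI v(\cdot+r)-\cI v\|^2\le C_\tau(r^2+h|r|)$. By the Kolmogorov-Riesz theorem, $W^h(\tau_h)$ is precompact. So it converges strongly to $(e^{-\tau H_\kappa}F_+,e^{-\tau\bar H_\kappa}F_-)$. Since the limit semigroup is compact, $(e^{-\tau_hH_\kappa}F^h_+,e^{-\tau_h\bar H_\kappa}F^h_-)$ has the same limit.
\qed

\noindent{\it Proof of Theorem \ref{thm.res}.} Take $m\equiv1$. Part (i) is immediate, because $\cI$ is an isometry. For (ii) put
\[
R_h(z)=\cI(h^2\Q_lM-z)^{-1}\Q_l\cI^*,\qquad R(z)=(\cH-z)^{-1}.
\]
For $\Re z\le-1$ these are the Laplace transforms of the two families in Proposition \ref{prop.conv}. By dominated convergence, $\|R_h(z)-R(z)\|\to0$ uniformly in that half-plane.

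For the remaining $z$ in the statement, let $z_0=-1+i\Im z$. The operator $I-(z-z_0)R(z_0)$ has the inverse $I+(z-z_0)R(z)$, which is uniformly bounded by Section \ref{sec.model}. So $I-(z-z_0)R_h(z_0)$ is eventually invertible. Then $z$ is not an eigenvalue of $h^2\Q_lM$, which has compact resolvent, and
\[
R_h(z)=R_h(z_0)\big(I-(z-z_0)R_h(z_0)\big)^{-1}=R(z)+o(1).
\]
This proves \eqref{res}. Integration over small circles shows that the Riesz projections differ by $o(1)$ in norm, so their ranks agree.
\qed

For $l<1$ the theorem also shows that the eigenvalue in Lemma \ref{lem.long} is the only one of $L_{\alpha,l}$ with nonnegative real part, as claimed in the introduction.

\subsection{Quasimodes}

From now on $l$ is fixed, so that $\kappa=0$. Put
\[
\lambda=i\beta+\tfrac52(1-i)\sqrt\beta-\tfrac83l^2-\tfrac1{16},\qquad\lambda_1=\lambda_2=\lambda,\qquad\lambda_3=\lambda_4=\bar\lambda .
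\]

\begin{lem}\label{lem.quasi}
There are $\varphi^1,\dots,\varphi^4\in D(N^2)$, smooth in $\beta$, such that $\cI\varphi^j\to\psi^j$ and $(b_n\varphi^j_n)_n-\varphi^j\to0$ as $\beta\to\infty$. For $\varrho=(M-\lambda_j)\varphi^j$ and for $\varrho=\beta\partial_\beta\varphi^j$ we have
\begin{equation}\label{quasi}
\|\varrho\|\le C,\qquad|(\varphi^k,\varrho)_b|\le Ch\qquad(k=1,\dots,4).
\end{equation}
\end{lem}

\noindent{\it Proof.} If $l=1$, let $s_n=1_{n>0}$. Otherwise let
\[
s_n=c'\sum_{m<n}(\rho_m\rho_{m+1})^{-1},\qquad\frac1{c'}=\sum_{m\in\Z}(\rho_m\rho_{m+1})^{-1}.
\]
The last sum is positive for $l>1$. It is negative for $l<1$: the terms $m=0,1$ add up to at most $-\frac83$, the terms $m\ge2$ add up to at most $\frac1{18}$, and the sum is symmetric under $m\mapsto-1-m$.

In all cases $s_n=1_{n>0}+O(\langle n\rangle^{-3})$. Let $r_n=(n^2+l^2)s_n$ and $d=-iKr$. By \eqref{zero}, or directly if $l=1$,
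\[
Jr=r,\qquad nd_n=2r_n-2l^21_{n>0}+O(\langle n\rangle^{-1}).
\]
Put $\xi=hn$, $\gamma=(1+i)h^2$ and $w=\gamma n^2=(1+i)\xi^2$. Define
\[
\varphi^1_n=C_0h^{5/2}r_ne^{-w/2},\qquad\varphi^2_n=\varphi^1_{-n},\qquad\varphi^{j+2}_n=(-1)^n\overline{\varphi^j_n}\quad(j=1,2).
\]
The last two operations commute with $M$, so it suffices to treat $j=1$. The two convergence statements are clear.

Since $e^{-\gamma(n\pm1)^2/2}=e^{-w/2}e^{-\gamma/2}e^{\mp\gamma n}$ and $(\gamma n)^2=\gamma w$, we have
\begin{align*}
e^{w/2}\big(J(re^{-w/2})\big)_n&=e^{-\gamma/2}\big(r_n\cosh\gamma n-d_n\sinh\gamma n\big)\\
&=r_n\Big[1+\frac\gamma2(w-5)+\gamma^2\Big(\frac{w^2}{24}-\frac{7w}{12}+\frac98\Big)\Big]+2l^2\gamma1_{n>0}
+O\big(h^2(\langle n\rangle^{-1}+h^2)e^{\xi^2/8}\big).
\end{align*}
Multiply by $i\beta$ and use $i\beta\gamma^2=-2$. The term $\frac i2\beta\gamma w=-n^2$ cancels $N^2$, and $-\frac52i\beta\gamma=\frac52(1-i)\sqrt\beta$. We obtain
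\begin{equation}\label{form}
\varrho_n=C_0h^{1/2}\Big[\xi^2e^{-w/2}\,Y(w)\,1_{n>0}+O\big((\langle n\rangle^{-1}+h^2)e^{-\xi^2/4}\big)\Big]
\end{equation}
for $\varrho=(M-\lambda)\varphi^1$, with
\[
Y(w)=-\frac{w^2}{12}+\frac{7w}6-\frac94+\frac1{16}+l^2\Big(\frac83-\frac4w\Big).
\]
For $\varrho=\beta\partial_\beta\varphi^1$, \eqref{form} holds with $Y(w)=\frac w4-\frac58$. In both cases $\|\varrho\|\le C$.

For the normalized complex weight $\psi^2\dd\xi$, where $\psi^2$ means the square of $\psi$, the mean of $w^k$ is $\Gamma(\frac52+k)/\Gamma(\frac52)$. Thus $w^{-1},w,w^2$ have means $\frac23,\frac52,\frac{35}4$, and both functions $Y$ have mean zero.

Finally, $b_n\varphi^1_n=C_0h^{1/2}[\xi^2e^{-w/2}1_{n>0}+O(h^2e^{-\xi^2/4})]$. All the error terms contribute $O(h)$ to $(\varphi^k,\varrho)_b$. The product of the main terms vanishes for $k=2,4$. For $k=1$ it gives a Riemann sum for an integral equal to zero, and for $k=3$ an alternating Riemann sum. The integrands have bounded variation, so both sums are $O(h)$.
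\qed

\subsection{Estimate for the semigroup}

\noindent{\it Proof of Theorem \ref{thm.main}.}

\noindent Step 1: {\it The leading eigenvalues for fixed $l$.}
By Theorem \ref{thm.res}, $(M-\zeta)^{-1}=O(h^2)$ on the circle $|\zeta-\lambda|=\sqrt\beta$. (For $l<1$ the unstable mode contributes only $O(\beta^{-1})$.) The Riesz projection $\Pi$ for this circle has rank two.

Let $\varphi^\pm=(\varphi^1\pm\varphi^2)/\sqrt2$ and $u^\pm=\Pi\varphi^\pm$. Integrate the identity
\[
(\zeta-M)^{-1}\varphi^\pm=(\zeta-\lambda)^{-1}\big(\varphi^\pm+(\zeta-M)^{-1}(M-\lambda)\varphi^\pm\big)
\]
over the circle. This gives $u^\pm=\varphi^\pm+O(h^2)$. So $\Pi$ has rank one in each parity class, and $u^\pm$ are eigenvectors. By \eqref{quasi} their eigenvalues $\lambda^\pm$ satisfy
\[
(\lambda^\pm-\lambda)(u^\pm,\varphi^\pm)_b=\big(u^\pm,(M-\lambda)\varphi^\pm\big)_b=O(h).
\]
Since $(u^\pm,\varphi^\pm)_b\to1$, we get $\lambda^\pm=\lambda+O(h)$. The symmetry $v_n\mapsto(-1)^n\bar v_n$ gives the eigenvalues $\overline{\lambda^\pm}$. By Theorem \ref{thm.res}, all other eigenvalues of $\Q_lM$ have real part larger than $4\sqrt\beta$. Hence the gap of $\Q_lL_{\alpha,l}$ is
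\begin{equation}\label{gapl}
\Sigma_l=l^2+\min_\pm\Re\lambda^\pm=\tfrac52\sqrt{\alpha l}-\tfrac53l^2-\tfrac1{16}+O(h).
\end{equation}

\noindent Step 2: {\it The norm for fixed $l$.}
The four spectral projections just found have the form $(\cdot,u)_b\,u/(u,u)_b$. After conjugation by $\cI$, they converge to rank one operators of norm $2^{5/4}$ acting on mutually orthogonal subspaces, whose sum is $\Pi_0$. Let $\Pi'$ be the sum of the four projections. By \eqref{rest} and Proposition \ref{prop.conv}, there is a fixed $T$ such that $\|U_h(T)(I-\Pi')\|\le e^{-3T}$ for small $h$. Iterating this bound, we get, uniformly in $t\ge0$,
\[
\|\Q_le^{tL_{\alpha,l}}\|=(2^{5/4}+o(1))\,e^{-\Sigma_lt}+O(e^{-3\sqrt\beta\,t}).
\]
Hence $\|\Q_le^{tL_{\alpha,l}}\|/\cN(\frac25\Sigma_lt)\to1$ along any sequence with $\sqrt\beta\,t\to\infty$. Along sequences with $\sqrt\beta\,t\to\tau\in(0,\infty)$, the same follows from Theorem \ref{thm.res}\,(i) and Proposition \ref{prop.model}. So the convergence is uniform for $t\ge\tau_0\alpha^{-1/2}$.

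\smallskip
\noindent Step 3: {\it All wave numbers.}
Note that $\cN(\tau)\ge e^{-5\tau/2}$, by the spectrum of $H_0$. By \eqref{rough} there is $l_1$, independent of $\alpha$, such that
\[
\|e^{tL_{\alpha,l}}\|\le\tfrac12e^{-\Sigma_\delta t}\le\tfrac12\cN(\tfrac25\Sigma_\delta t)\qquad\text{for }l\ge l_1,\ t\ge\tau_0\alpha^{-1/2}.
\]
For the finitely many $l<l_1$, \eqref{gapl} gives $\Sigma_l\ge\Sigma_\delta$ when $\alpha$ is large. Thus $\Sigma(\alpha)=\Sigma_\delta$, and since $\cN$ is decreasing, \eqref{gap} and \eqref{norm} follow. In the last assertion, the lower bound is given by the eigenvectors. The upper bound follows from \eqref{norm} and the uniform boundedness of $\Q e^{tL_\alpha}$ for $t\le\alpha^{-1/2}$.
\qed

\noindent{\it Proof of Theorem \ref{thm.ker}.} Take $l=1$, so that $\beta=\alpha$, and restore the coordinate $n=0$. The norm in question is $e^{-t}\|\phi(t)\|$, where $\phi=e^{-tM^{\rm T}}e_0$ and $M^{\rm T}$ is the transposed matrix. The sequence $\phi$ is even, and $\phi_0\equiv1$ because $b_0=0$. Put $\eta=\alpha^{-1/3}$, $\xi=\eta n$, $s=t/\eta^2$ and $\phi_n=(-i)^nu_n$ for $n\ge0$. Then $u$ is real and
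\begin{equation}\label{adj}
\partial_su_n=-\xi^2u_n-b_n\frac{u_{n+1}-u_{n-1}}{2\eta},\qquad u_n(0)=0\quad(n\ge1),\qquad u_0=1 .
\end{equation}
Fix $\epsilon>0$ and a smooth nonincreasing function $\vartheta$ that equals $1$ on $(-\infty,\epsilon]$ and $0$ on $[2\epsilon,\infty)$. The function $\tilde u=e^{-\xi^3/3}\vartheta(\xi-s)$ solves $(\partial_s+\partial_\xi+\xi^2)\tilde u=0$ and equals $1$ at $\xi=0$.

We have $|\partial_\xi\tilde u|\le C_\epsilon\xi^2e^{-\xi^3/6}$ and $1-b_n\le\eta^2/\xi^2$. So $\tilde u_n=\tilde u(s,\eta n)$ solves the differential equation in \eqref{adj} with a residual $|\varrho_n|\le C_\epsilon\eta^2$. Let $\mathcal E=\eta\sum_{n\ge1}(u_n-\tilde u_n)^2/b_n$. The transport terms cancel in $\partial_s\mathcal E$, because $u_0=\tilde u_0$. Therefore
\[
\partial_s\mathcal E\le-\eta\sum_{n\ge1}\frac{\xi^2(u_n-\tilde u_n)^2}{b_n}+\eta\sum_{n\ge1}\frac{\varrho_n^2}{b_n\xi^2}\le-\eta^2\mathcal E+C_\epsilon\eta^3 .
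\]
Since $\mathcal E(0)\le4\epsilon$, we get $\mathcal E\le4\epsilon+C_\epsilon\eta$ for all $s$. Moreover,
\[
\eta\sum_{n\ge1}\tilde u_n^2=\int_0^se^{-2\xi^3/3}\dd\xi+O(\epsilon+\eta),\qquad\|\phi\|^2=1+2\sum_{n\ge1}u_n^2 .
\]
Letting $\eta\to0$ and then $\epsilon\to0$ proves the formula. The last claim follows because $\Q e^{tL_\alpha}$ is uniformly bounded and $2\int_0^\infty e^{-2\xi^3/3}\dd\xi=12^{1/3}\Gamma(\frac43)$.
\qed

\section{Application to the bar states}\label{sec.bar}

\noindent{\it Proof of Theorem \ref{thm.bar}.} Fix $l\ge1$ and let $\beta(t)=\alpha le^{-t}$. Now $h$, $M$, $\lambda_j$ and $\varphi^j$ depend on $t$. Consider a sequence $(\alpha,t_*)$ with $\beta(t_*)\to\infty$, and let $\tau_*=\int_0^{t_*}\sqrt\beta\dd t$ be bounded away from zero. We first prove that
\begin{equation}\label{barl}
\|\Q_lS_{\alpha,l}(t_*)\|=(1+o(1))\,\cN(\tau_*)\,e^{(\frac53l^2+\frac1{16})t_*}.
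\end{equation}
If $\tau_*$ stays bounded, then $t_*\to0$ and this follows from Proposition \ref{prop.conv}. So we may assume that $\tau_*\to\infty$. Let $\tilde S(t,s)$ be the evolution operator of $\dot\omega=-(M-\Re\lambda)\omega$ on ${\rm Ran}\,\Q_l$. Then \eqref{barl} is equivalent to $\|\tilde S(t_*,0)\|\to2^{5/4}$.

\smallskip
\noindent Step 1: {\it Decomposition of a solution.}
Put $\Xi_j=(\omega,\varphi^j)_b$. Write $\omega=\omega^\parallel+\omega^\perp$, where $\omega^\parallel\in{\rm span}\{\varphi^j\}$ and $(\omega^\perp,\varphi^j)_b=0$ for all $j$. By Lemma \ref{lem.quasi}, $(\varphi^j,\varphi^k)_b\to\delta_{jk}$. So the decomposition is uniformly bounded, and
\begin{equation}\label{gram}
\|\omega^\parallel\|=(2^{5/8}+o(1))\,|\Xi|,\qquad\sup_{\|\omega\|=1}|\Xi|=2^{5/8}+o(1).
\end{equation}
The symmetry of $M$ and \eqref{quasi} give
\begin{equation}\label{Xi}
|\dot\Xi_j+i(\Im\lambda_j)\Xi_j|\le Ch|\Xi|+C\|\omega^\perp\| .
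\end{equation}

\noindent Step 2: {\it One time interval.}
Fix a large $T$. Divide $[0,t_*]$ into intervals $[t_k,t_{k+1}]$, on each of which $\int\sqrt\beta\dd t\in[T,2T]$. Put
\[
h_k=h(t_k),\qquad A_k=|\Xi(t_k)|,\qquad B_k=\|\omega^\perp(t_k)\| .
\]
The $k$-th interval has length comparable to $Th_k^2$, and $\|\tilde S\|\le C_T$ on it. By Duhamel's formula and \eqref{quasi}, $\tilde S(t,t_k)\varphi^j(t_k)$ is a unimodular multiple of $\varphi^j(t)$ up to an error $C_Th_k^2$. Hence $\|\omega^\perp(t)\|\le C_T(B_k+h_k^2A_k)$ and $|\Xi(t)|\le C_T(A_k+B_k)$ on the interval.

We also have $\|\Pi_0\cI\omega^\perp(t_k)\|=o(1)B_k$. So \eqref{rest} and Proposition \ref{prop.conv} yield
\[
\|\tilde S(t_{k+1},t_k)\omega^\perp(t_k)\|\le(Ce^{-3T/2}+o(1))B_k ,
\]
with $C$ independent of $T$. For $T$ large, these bounds and \eqref{Xi} give
\[
B_{k+1}\le\tfrac12B_k+C_Th_k^2A_k,\qquad|A_{k+1}-A_k|\le C_T(h_k^3A_k+h_k^2B_k).
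\]

\noindent Step 3: {\it Summation.}
Let $\bar A=\max_kA_k$. Since $h_k$ increases, $B_k\le2^{-k}B_0+2C_Th_k^2\bar A$. Since $h(t)=h_0e^{t/4}$,
\[
\sum_kh_k^3\le C\int_0^{t_*}h\dd t\le Ch(t_*)\to0 .
\]
Therefore $\max_k|A_k-A_0|=o(1)(\bar A+B_0)$, and in particular $\bar A\le C\|\omega(0)\|$. The number of intervals tends to infinity, so $\|\omega^\perp(t_*)\|=o(1)\|\omega(0)\|$. By \eqref{gram},
\[
\|\omega(t_*)\|=2^{5/8}|\Xi(0)|+o(1)\|\omega(0)\| .
\]
Taking the supremum over $\|\omega(0)\|=1$ gives $\|\tilde S(t_*,0)\|\to2^{5/4}$, which proves \eqref{barl}.

\smallskip
\noindent Step 4: {\it All wave numbers.}
Let $\tau=2\sqrt{\alpha\delta}\,(1-e^{-t/2})$, which is bounded away from zero. For the mode $l$ we have $\tau_*=\sqrt{l/\delta}\,\tau$. By \eqref{rough}, the modes above some fixed $l_1$ have norm at most $\frac12\cN(\tau)$. For $2\delta\le l<l_1$ we use \eqref{barl}, together with $t=o(\tau)$ and $\cN(\sqrt2\tau)\le e^{-c\tau}\cN(\tau)$. The last inequality holds because $\cN$ is strictly decreasing and $\cN(\tau)\sim2^{5/4}e^{-5\tau/2}$. So the supremum over $l$ is eventually attained at $|l|=\delta$.
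\qed

\end{document}
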